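# The strongest logics for naive truth above $\mathsf{TJK}^{d+}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Middleton proved that $\mathsf{TJK}^{d+}$, one of the strongest logics known to support naive truth, is complete for transitive constant-domain Kripke models with a reflexive root. We determine how far this logic can be strengthened.

Two further axioms give a first-order logic that supports naive truth, is strongly complete for a class of linear Kripke models, and contains every propositional axiom and finitary rule that can be added without triviality. For quantified axioms we obtain exact criteria. They keep naive truth non-trivial, keep it $\omega$-consistent, or leave it a standard model, over every truth-free ground structure, exactly when they are valid on the ordinal frame $\omega$, $\omega\cdot2$, or $\omega_1$, respectively. These three greatest logics are $\Pi^0_2$-, $\Pi^1_1$- and $\Pi^1_2$-complete. Over arithmetic alone there is no greatest supporting logic.

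## 1. Introduction

### 1.1 Setting and previous results

Languages are countable and first-order, with primitives $\top,\bot,\wedge,\vee,\to,\forall,\exists$. Put $\Box\varphi:=\top\to\varphi$ and $\neg\varphi:=\varphi\to\bot$. The symbol $\vdash$ denotes derivability in $\mathsf{TJK}^{d+}$, and $\bar n$ is the numeral for $n$.

The naive theory of truth $\mathsf{NT}$ is as in Middleton [9]. Its language has $=$, $T$, $0$, and symbols for the primitive recursive functions, including the successor $s$. Its axioms are the universal closures of:

- the axioms making $=$ a congruence for the function symbols and $T$;
- $\neg\, sx=0$, $\;sx=sy\to x=y$, and the defining equations of the other functions;
- induction, $\forall y(\varphi(y)\to\varphi(sy))\to(\varphi(0)\to\forall y\,\varphi(y))$;
- $T\ulcorner\varphi\urcorner\leftrightarrow\varphi$, for every sentence $\varphi$.

A theory $S$ is *trivial* if $S\vdash\bot$. It is *$\omega$-inconsistent* if, for some $\varphi(v)$, either

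- (i) $S\vdash\varphi(\bar n)$ for all $n$, and $S\cup\{\forall v\varphi\}$ is trivial; or
- (ii) $S\vdash\exists v\varphi$, and $S\cup\{\varphi(\bar n)\}$ is trivial for all $n$.

A logic *supports* $\mathsf{NT}$ if $\mathsf{NT}$ is $\omega$-consistent in it.

A *model* has a set $W$ of worlds, a transitive relation "$w$ sees $u$", and a constant domain $D$. Function symbols have the same meaning at all worlds. An atomic fact that holds at $w$ holds at every world $w$ sees. All operators except $\to$ are evaluated classically at each world. A world $w$ forces $\varphi\to\psi$ iff every world that $w$ sees and that forces $\varphi$ also forces $\psi$.

A *rooted model* has a distinguished world $r$ that sees every world, including itself. *True* means forced at $r$. A *standard model* is a rooted model with domain $\omega$ in which $=$ and the function symbols have their intended meanings everywhere. Its frame is unrestricted.

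Bacon [2] proved that $\mathsf{NT}$ avoids (i) in $\mathsf{TJK}^+$. Field, Lederman and Øgaard [5] gave a construction, based on Brady's, that yields a standard model and hence full $\omega$-consistency. Middleton [9] showed that $\mathsf{TJK}^+=\mathsf{TJK}^{d+}$ and proved the following. These are the only facts about $\vdash$ that we use.

> **(M1)** [9, §5] $\Gamma\vdash\varphi$ iff $\varphi$ is true in every rooted model of $\Gamma$.
>
> **(M2)** [9, §§4.1–4.2] If $\Gamma\vdash\varphi$, then $\vdash\bigwedge\Gamma_0\to\Box^n\varphi$ for some finite $\Gamma_0\subseteq\Gamma$ and some $n$.

Middleton describes the basic goal of the subject as finding how close to unrestricted conditional proof one can get before reaching $\omega$-inconsistency. The earlier results I know either show that a particular logic is safe or, like [3], rule out particular principles. We give necessary and sufficient conditions.

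### 1.2 New results

A *schema* is a sentence of pure predicate logic, without identity or function symbols. An *instance* is obtained by substituting formulas for its predicate letters, avoiding clashes of variables, and taking the universal closure. For a set $\Lambda$ of schemata, $\Gamma+\Lambda$ is $\Gamma$ together with all instances of members of $\Lambda$.

Let $\mathsf G$ be $\mathsf{TJK}^{d+}$ with the two schemata

$$\mathrm{Lin}:\ (p\to q)\vee(\Box q\to p),\qquad\qquad \text{Löb}:\ (\Box p\to p)\to\Box p .$$

A *last failure* of a sentence is a world that does not force it but sees only worlds that do. A *chain model* is a rooted model in which "sees" is a strict linear order on $W\setminus\{r\}$, and every untrue sentence with parameters from $D$ has a last failure.

**Theorem A.**

1. $\Gamma\vdash_{\mathsf G}\varphi$ iff $\varphi$ is true in every chain model of $\Gamma$.
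2. $\mathsf G$ is strictly stronger than $\mathsf{TJK}^{d+}$, and $\mathsf{NT}+\mathrm{Lin}+\text{Löb}$ has a standard model. So $\mathsf G$ supports $\mathsf{NT}$.
3. Every propositional rule $\varphi_1,\dots,\varphi_m/\psi$ ($m\ge0$) not derivable in $\mathsf G$ has a substitution instance such that $\mathsf{NT}\vdash\varphi_i^*$ for all $i$ and $\mathsf{NT}\cup\{\psi^*\}$ is trivial.

Thus $\mathsf G$ has the greatest propositional part of all extensions of $\mathsf{TJK}^{d+}$ in which $\mathsf{NT}$ is non-trivial.

For quantified principles we follow Field [4] in asking that a truth theory work over any truth-free subject matter. A *ground structure* $\mathfrak A$ is an expansion of the standard model $\mathbb N$ by finitely many functions. Let $\mathsf{NT}(\mathfrak A)$ consist of:

- the axioms of $\mathsf{NT}$ for the expanded language;
- all sentences without $T$ and $\to$ that hold in $\mathfrak A$;
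- the uniform biconditionals $\forall\vec x\,\big(T(\mathrm{sub}(\ulcorner\varphi\urcorner,\vec x))\leftrightarrow\varphi(\vec x)\big)$, where $\mathrm{sub}$ substitutes numerals for variables.

For an ordinal $\lambda>0$, let $F_\lambda$ be the frame whose worlds are the ordinals below $\lambda$, where $\alpha$ sees $\beta$ iff $\beta<\alpha$. Let $\mathsf Q_\lambda$ be the set of schemata forced at every world of every model on $F_\lambda$.

**Theorem B.** Let $\Lambda$ be any set of schemata.

1. $\mathsf{NT}(\mathfrak A)+\Lambda$ is non-trivial for every $\mathfrak A$ iff $\Lambda\subseteq\mathsf Q_\omega$.
2. $\mathsf{NT}(\mathfrak A)+\Lambda$ is $\omega$-consistent for every $\mathfrak A$ iff $\Lambda\subseteq\mathsf Q_{\omega\cdot2}$.
3. $\mathsf{NT}(\mathfrak A)+\Lambda$ has a standard model for every $\mathfrak A$ iff $\Lambda\subseteq\mathsf Q_{\omega_1}$.
4. $\mathsf{NT}+\Lambda$ proves no false sentence $\exists v\,f(v)=0$, with $f$ primitive recursive, iff $\Lambda\subseteq\mathsf Q_\omega$.

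In particular, for $\mathsf{TJK}^{d+}+\Lambda$ to support $\mathsf{NT}$ itself, $\Lambda\subseteq\mathsf Q_{\omega\cdot2}$ is sufficient and $\Lambda\subseteq\mathsf Q_\omega$ is necessary.

The last theorem shows that these greatest logics have no effective axiomatization, and that "for every $\mathfrak A$" cannot be dropped from parts 2 and 3.

**Theorem C.**

1. $\mathsf Q_\omega$ is $\Pi^0_2$-complete, $\mathsf Q_{\omega\cdot2}$ is $\Pi^1_1$-complete, and $\mathsf Q_{\omega_1}$ is $\Pi^1_2$-complete. As sets of schemata, $\mathsf G\subsetneq\mathsf Q_{\omega_1}\subsetneq\mathsf Q_{\omega\cdot2}\subsetneq\mathsf Q_\omega$.
2. There are schemata $\sigma^-,\sigma^+$ such that $\mathsf{NT}$ has a standard model validating $\mathsf G+\sigma^-$ and a standard model validating $\mathsf G+\sigma^+$, but is $\omega$-inconsistent in $\mathsf G+\sigma^-+\sigma^+$. So no greatest extension of $\mathsf{TJK}^{d+}$ supports $\mathsf{NT}$.

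**Sources of ideas.** Löb's axiom for this conditional, and a linearity axiom of which Lin is a variant, go back to Visser [12]; see also [1]. I claim no novelty for the purely propositional case of Theorem A(1). The passage from Curry's paradox to Löb's principle is familiar; compare Ruitenburg [11]. Using the sentences $\Box^n\bot$ as truth values parallels closed-fragment arguments in provability logic [6]. Lemma 6 is the construction of [5] and [9], run also with greatest fixed points. The main new step is a converse to that construction: the ordinal truth values can be reproduced inside *every* model of naive truth (§6).

## 2. Preliminaries

When a model is under discussion, sentences may contain parameters from $D$. Write $[\varphi]$ for the set of worlds forcing $\varphi$, and call such sets *definable*. They are *up-sets*, that is, closed under "sees". For up-sets $X,Y$, put

$$X\Rightarrow Y=\{w:\text{every }u\in X\text{ seen by }w\text{ is in }Y\},\qquad \Box Y=W\Rightarrow Y .$$

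Then $Y\subseteq\Box Y$, the operation $\Box$ is monotone, and $\Rightarrow$ is antitone in its first argument. In a rooted model, $r\in X$ iff $X=W$, and $(X\Rightarrow Y)=W$ iff $X\subseteq Y$. Hence $\Box Y=W$ iff $Y=W$. In particular, $\Box^n\emptyset\ne W$.

Call $Y$ *Löbian* if $(\Box Y\Rightarrow Y)\subseteq\Box Y$. A rooted model validates Löb iff all definable sets are Löbian. It validates Lin iff $X\subseteq Y$ or $\Box Y\subseteq X$ for all definable $X,Y$.

**Lemma 1.** Let $Y$ be Löbian in a rooted model.

- (a) If $\Box Y\subseteq X$, then $(X\Rightarrow Y)=\Box Y$.
- (b) If $\Box Y\subseteq Y$, then $Y=W$.

*Proof.* For (a), $\Box Y\subseteq(X\Rightarrow Y)\subseteq(\Box Y\Rightarrow Y)\subseteq\Box Y$. For (b), $W=(\Box Y\Rightarrow Y)\subseteq\Box Y$. ∎

On $F_\lambda$ the up-sets are the ordinals $\le\lambda$, and we write $|\varphi|$ for $[\varphi]$. The forcing clauses become the following *value clauses*. We have $|\bot|=0$ and $|\top|=\lambda$. The operators $\wedge,\forall$ take minima, and $\vee,\exists$ take suprema. Finally,

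$$|\varphi\to\psi|=\begin{cases}\lambda&\text{if }|\varphi|\le|\psi|,\\ |\psi|+1&\text{otherwise.}\end{cases}$$

A model on $F_\lambda$ extends to any longer ordinal frame by making predicates empty at the new worlds. So $\mathsf Q_\lambda$ decreases as $\lambda$ increases.

**Lemma 2.** In a model on $F_\lambda$, with $\lambda$ a limit, the sentences of value $\lambda$ include all instances of Lin and Löb and are closed under $\vdash$.

*Proof.* If $|\varphi|>|\psi|$, then $|\Box\psi|=|\psi|+1\le|\varphi|$. This gives Lin. If $|\varphi|<\lambda$, then $|\Box\varphi\to\varphi|=|\varphi|+1=|\Box\varphi|$. Otherwise $|\Box\varphi|=\lambda$. This gives Löb.

Suppose $\Gamma\vdash\varphi$ and all members of $\Gamma$ have value $\lambda$. Adjoin a root at which all predicates are empty. By (M2) and (M1), some $\bigwedge\Gamma_0\to\Box^n\varphi$ is true. So every $\alpha<\lambda$ forces $\Box^n\varphi$. Since $\alpha+n<\lambda$ forces $\Box^n\varphi$, the world $\alpha$ forces $\varphi$. ∎

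## 3. Completeness: proof of Theorem A(1)

**Soundness.** Let $X,Y$ be definable in a chain model. Note that if $u$ does not see $w$, then $u=w$ or $w$ sees $u$.

Suppose $w\in X\setminus Y$. No $u\in\Box Y$ sees $w$, so every such $u$ lies in $X$. This proves Lin.

Suppose $w\notin\Box Y$, so $w$ sees some $u\notin Y$. Take a last failure $z\in\Box Y\setminus Y$. As $z$ does not see $u$, either $z=u$ or $u$ sees $z$. Thus $w$ sees $z$, and $w\notin(\Box Y\Rightarrow Y)$. This proves Löb. Now apply (M1).

**Completeness.** Suppose $\Gamma\nvdash_{\mathsf G}\varphi$. By (M1), take a rooted model $M$ of $\Gamma+\mathrm{Lin}+\text{Löb}$ in which $\varphi$ is untrue. For definable $X,Y$ with $Y\neq W$,

$$Y\subsetneq X\iff X\not\subseteq Y\iff\Box Y\subseteq X. \tag{1}$$

The first condition clearly implies the second. The second implies the third by Lin. The third implies the first because $Y\subsetneq\Box Y$, by Lemma 1(b). In particular, the definable sets are linearly ordered by inclusion.

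Define $M'$ with the same domain and functions as $M$. Its worlds are a root $r'$ and the definable sets $Y\ne W$ of $M$, where $Y$ sees $Z$ iff $Z\subsetneq Y$. For atomic $\psi$, stipulate

$$Y\Vdash\psi\iff Y\subsetneq[\psi],\qquad\qquad r'\Vdash\psi\iff[\psi]=W, \tag{2}$$

with $[\psi]$ computed in $M$. We show by induction that (2) holds for every $\psi$.

The cases $\top,\bot$ are immediate. At a world $Y$, use the third condition in (1) for $\wedge,\forall$ and the second for $\vee,\exists$. At $r'$ these four cases hold because $[\psi]=W$ iff the root of $M$ forces $\psi$.

Consider $\psi\to\chi$, and let $X=[\psi]$ and $Z=[\chi]$. If $X\subseteq Z$, the conditional is forced everywhere in both models. Otherwise $Z\subsetneq X$, and $[\psi\to\chi]=\Box Z\ne W$ by Lemma 1(a). In $M'$ the world $Z$ forces $\psi$ but not $\chi$, while every world seen by $Z$ forces $\chi$. So $r'$ does not force the conditional, and $Y$ forces it iff $Y\subseteq Z$. By (1), this holds iff $Y\subsetneq\Box Z$. The induction is complete.

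By (2), each untrue $\psi$ has the last failure $[\psi]$. So $M'$ is a chain model of $\Gamma$ in which $\varphi$ is untrue. ∎

## 4. Models of naive truth

We write $\mathsf{PA}$ for classical Peano arithmetic with symbols and defining equations for the primitive recursive functions.

**Lemma 3.** Let $M$ be a rooted model of $\mathsf{NT}$ or of $\mathsf{NT}(\mathfrak A)$.

- (a) Each $[d=e]$ is $W$ or $\emptyset$. So, factoring the domain by $=$, we may assume that $=$ is identity. The domain with its functions is then a classical structure, the *ground part* of $M$.
- (b) The ground part satisfies $\mathsf{PA}$.
- (c) Every classical $T$-free formula has a $\to$-free equivalent over $\mathsf{PA}$. A sentence without $T$ and $\to$ has value $W$ if it holds in the ground part, and $\emptyset$ otherwise. If $M$ is a model of $\mathsf{NT}(\mathfrak A)$, its ground part is elementarily equivalent to $\mathfrak A$.

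*Proof.* The induction axiom gives this principle: if $[\varphi(0)]=W$ and $[\varphi(d)]\subseteq[\varphi(sd)]$ for all $d$, then $\forall y\,\varphi(y)$ is true.

(a) By this principle, for each $e$ either $e=0$ is true or some $e=se'$ is true. In the first case $[0=e]=W$ and $[sd=e]=\emptyset$. In the second case $[0=e]=\emptyset$ and $[sd=e]=[d=e']$. So the principle applies to $\varphi(x):=\forall y(x=y\vee\neg\,x=y)$, which proves (a).

(b) Only classical induction needs checking. Put a classical arithmetical formula $\theta$ in negation normal form, and let $\theta^\circ$ result from reading its negations as $\neg$. At a world outside $\Box\emptyset$, the formula $\theta^\circ$ is forced iff $\theta$ holds in the ground part. Thus $[\theta^\circ\vee\Box\bot]$ is $W$ if $\theta$ holds, and is $\Box\emptyset\ne W$ otherwise. Apply the principle to $\theta^\circ\vee\Box\bot$.

(c) In negation normal form, replace $t\ne u$ by $f(t,u)=0$ for a suitable primitive recursive $f$. The remaining claims follow from (a), (b) and the definition of $\mathsf{NT}(\mathfrak A)$. ∎

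**Lemma 4.** Let $\Phi(\vec x;X)$ be a formula with an extra predicate letter $X$ whose arity is the length of $\vec x$. There is an atomic formula $H(\vec x)$ such that

$$[H(\vec d)]=[\Phi(\vec d;H)]$$

for all $\vec d$ in rooted models of $\mathsf{NT}(\mathfrak A)$, and for all standard $\vec d$ in rooted models of $\mathsf{NT}$.

*Proof.* Obtain $\delta(z,\vec x)$ from $\Phi$ by replacing each $X(\vec t)$ with $T(\mathrm{sub}(z,z,\vec t))$, where $z$ is new. Let $e$ be the code of $\delta$, and put $H(\vec x):=T(\mathrm{sub}(\bar e,\bar e,\vec x))$. The biconditionals equate $H(\vec d)$ with $\delta(\bar e,\vec d)$, which is $\Phi(\vec d;H)$. ∎

**Lemma 5.** In a rooted model of $\mathsf{NT}(\mathfrak A)$, every definable set is Löbian. In a rooted model of $\mathsf{NT}$, every set definable without parameters is Löbian.

*Proof.* Given such a set $Y$, Lemma 4 supplies an up-set $K$ with $K=(K\Rightarrow Y)$. If $w\in K$, every world seen by $w$ is in $K$, and hence in $Y$. So $K\subseteq\Box Y$. Therefore $(\Box Y\Rightarrow Y)\subseteq(K\Rightarrow Y)=K\subseteq\Box Y$. ∎

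**Lemma 6.** $\mathsf{NT}(\mathfrak A)$ has standard models $M^-(\mathfrak A)$ and $M^+(\mathfrak A)$, each obtained by adjoining a root to a model on $F_{\omega_1}$, in which $\varphi$ is true iff $|\varphi|=\omega_1$. The extension of any formula at world $0$ is $\Pi^1_1$ in $M^-(\mathbb N)$ and $\Sigma^1_1$ in $M^+(\mathbb N)$.

*Proof.* We identify sentences with their codes and define the extension $T_\alpha$ of $T$ at $\alpha<\omega_1$ by recursion. Let $\Phi_\alpha(X)$ be the set of sentences that the forcing clauses make hold at $\alpha$ when $T$ is read as $X$ at $\alpha$ and as $T_\beta$ at each $\beta<\alpha$.

As $\alpha$ does not see itself, the conditionals that hold there do not depend on $X$. So $\Phi_\alpha$ is monotone. For $M^-$, let $T_\alpha$ always be its least fixed point. For $M^+$, always take the greatest.

If $\beta<\alpha$, every conditional that holds at $\alpha$ holds at $\beta$. Hence $\Phi_\alpha(X)\subseteq\Phi_\beta(X)$ for every $X$, and so $T_\alpha\subseteq T_\beta$ by Knaster–Tarski. We thus have a model on $F_{\omega_1}$ in which $T_\alpha$ is the set of sentences forced at $\alpha$.

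The decreasing sequence $T_\alpha\subseteq\omega$ is constant from some $\Theta<\omega_1$ onward. So a sentence forced at $\Theta$ is forced at every ordinal. Adjoin a root $r$ at which $T$ has extension $T_\Theta$.

We claim that $r$ and $\Theta$ force the same sentences. In the induction, only conditionals need attention. A conditional forced at $r$ is forced at $\Theta$. Conversely, if $\Theta$ forces $\varphi\to\psi$, then every ordinal does. So each ordinal forcing $\varphi$ forces $\psi$. This applies to $\Theta$, and hence to $r$ by the induction hypothesis. Thus $r$ forces $\varphi\to\psi$.

It follows that $\varphi$ is true iff $|\varphi|=\omega_1$, and that $T\ulcorner\varphi\urcorner$ and $\varphi$ are forced at the same worlds. As the domain is $\omega$, the uniform biconditionals are true. For induction, suppose $w$ forces $\forall y(\varphi(y)\to\varphi(sy))$ and sees a world forcing $\varphi(0)$. That world then forces every $\varphi(\bar n)$. The other axioms are immediate.

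For $\mathfrak A=\mathbb N$, the relation $n\in\Phi_0(X)$ is $\Delta^1_1$. The least fixed point is $\bigcap\{X:\Phi_0(X)\subseteq X\}$, which is $\Pi^1_1$. The greatest is $\bigcup\{X:X\subseteq\Phi_0(X)\}$, which is $\Sigma^1_1$. The extension of any formula at $0$ is many-one reducible to $T_0$. ∎

## 5. Propositional maximality: proof of Theorem A(2), (3)

Löb fails for $p=\bot$ in a model with a single reflexive world. By Lemmas 2 and 6, $M^-(\mathbb N)$ validates Lin and Löb. This proves A(2).

For A(3), take a rooted model $M$ validating Lin and Löb in which the $\varphi_i$ are true and $\psi$ is not. List $\emptyset$, $W$, and the sets $[\chi]$ for subformulas $\chi$ of the rule, as

$$\emptyset=X_0\subsetneq X_1\subsetneq\dots\subsetneq X_k=W.$$

Put $c_i=\Box^i\bot$ for $i<k$, and $c_k=\top$. Substitute $c_i$ for each letter $p$ with $[p]=X_i$.

We claim that if a subformula $\chi$ has value $X_i$ in $M$, then $[\chi^*]=[c_i]$ in every rooted model of $\mathsf{NT}$. Since the sets $[c_i]$ increase with $i$, only conditionals need checking. Let $\chi,\chi'$ have values $X_i,X_j$ in $M$. If $i\le j$, the conditional is true on both sides.

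Suppose $i>j$. In $M$ we have $[\chi\to\chi']=\Box X_j\ne W$, by (1) and Lemma 1. This set is on the list, and by (1) it is the least definable set properly containing $X_j$. So it is $X_{j+1}$, and $j+1<k$. In a model of $\mathsf{NT}$ we have $\Box[c_j]\subseteq[c_i]$. Lemmas 1 and 5 then give $[c_i\to c_j]=\Box[c_j]=[c_{j+1}]$. This proves the claim.

Thus in every rooted model of $\mathsf{NT}$ each $\varphi_i^*$ is true, while $\psi^*$ has a value $\Box^j\emptyset\neq W$. Apply (M1). ∎

The same argument refutes an underivable rule on $F_\omega$, using the values $0,\dots,k-1,\omega$. With Lemma 2, this shows that it is decidable whether a propositional rule can be added to $\mathsf{NT}$ without triviality.

## 6. Proof of Theorem B

Parts 1 and 2 are the first two cases of a hierarchy. Call $S$ *$0$-refutable* if it is trivial. For $\alpha>0$, call $S$ *$\alpha$-refutable* if, for some $\varphi(v)$, either

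- (i) $S\vdash\varphi(\bar n)$ for all $n$, and $S\cup\{\forall v\varphi\}$ is $\beta$-refutable for some $\beta<\alpha$; or
- (ii) $S\vdash\exists v\varphi$, and each $S\cup\{\varphi(\bar n)\}$ is $\beta_n$-refutable for some $\beta_n<\alpha$.

So $1$-refutable means $\omega$-inconsistent. In place of parts 1 and 2 we prove the following.

**Theorem B′.** Let $\alpha$ be countable. Then no $\mathsf{NT}(\mathfrak A)+\Lambda$ is $\alpha$-refutable iff $\Lambda\subseteq\mathsf Q_{\omega\cdot(\alpha+1)}$.

### 6.1 Sufficiency

Work in $M^-(\mathfrak A)$. For a limit $\lambda\le\omega_1$, let $\mathrm{Th}_\lambda=\{\varphi:|\varphi|\ge\lambda\}$. This is the set of sentences forced throughout the restriction of the model to $F_\lambda$. It omits $\bot$, and it is closed under $\vdash$ by Lemma 2.

It also contains $\mathsf{NT}(\mathfrak A)+\mathsf Q_\lambda$, since interpreting predicate letters by formulas with parameters yields a model on $F_\lambda$. Taking $\lambda=\omega_1$ proves sufficiency in B(3).

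We show by induction on $\alpha$ that no $S\subseteq\mathrm{Th}_{\omega\cdot(\alpha+1)}$ is $\alpha$-refutable. The case $\alpha=0$ has just been noted. Let $\alpha>0$.

If $S$ proves every $\varphi(\bar n)$, then $\forall v\varphi\in\mathrm{Th}_{\omega\cdot(\alpha+1)}$. The induction hypothesis therefore excludes (i).

If $S\vdash\exists v\varphi$, then $\sup_n|\varphi(\bar n)|>\omega\cdot\alpha$. So $|\varphi(\bar n)|\ge\omega\cdot\alpha$ for some $n$. For this $n$ we have $S\cup\{\varphi(\bar n)\}\subseteq\mathrm{Th}_{\omega\cdot(\beta+1)}$ for every $\beta<\alpha$. This excludes (ii), and proves sufficiency in B′.

Finally, if $\Lambda\subseteq\mathsf Q_\omega$, then $\mathsf{NT}(\mathbb N)+\Lambda$ is non-trivial and so has a rooted model. Its ground part is elementarily equivalent to $\mathbb N$. This proves sufficiency in B(4).

### 6.2 Reproducing a countermodel

A *valuation* for a schema $\sigma$ over a set $D$ consists of the following data.

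- A linear order $V$ with a least element $0$ and a greatest element $t$, in which each $b\ne t$ has an immediate successor $b+1$.
- A map $\nu$ into $V$, defined on the subformulas of $\sigma$ with elements of $D$ put for their free variables, that obeys the value clauses of §2 with $t$ in place of $\lambda$.

Thus $\forall$ takes an attained minimum and $\exists$ takes a least upper bound. We do not assume that $V$ is well-ordered.

**Lemma 7.** Let $M$ be a rooted model with domain $D$, and let $(V,\nu)$ be a valuation for $\sigma$ over $D$ with $\nu(\sigma)<t$. Let $(H_a)_{a\in V}$ be Löbian up-sets such that

$$H_a=\bigcup_{b<a}\Box H_b. \tag{3}$$

Suppose formulas $P^*$ are substituted for the letters $P$ of $\sigma$ so that $[P^*(\vec d)]=H_{\nu(P(\vec d))}$. If $\sigma^*$ is true, then $H_{\nu(\sigma)}=W$.

*Proof.* By (3), $H_0=\emptyset$, the sets $H_a$ increase with $a$, and $H_{b+1}=\Box H_b$. If $a=\sup Z$, then $H_a=\bigcup_{c\in Z}H_c$: each $b<a$ lies below some $c\in Z$, and then $\Box H_b\subseteq H_c$.

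We show by induction on subformulas with parameters that

$$[\psi^*]\cap H_t=H_{\nu(\psi)}.$$

The preceding observations cover every case except $\psi\to\chi$. Let $a=\nu(\psi)$ and $b=\nu(\chi)$. Since $H_t$ is an up-set, the induction hypothesis gives

$$[\psi^*\to\chi^*]\cap H_t=(H_a\Rightarrow H_b)\cap H_t.$$

If $a\le b$, this is $H_t$. If $b<a$, then $\Box H_b\subseteq H_a$, so by Lemma 1(a) it is $\Box H_b\cap H_t=H_{b+1}$. This completes the induction.

If $\sigma^*$ is true and $a=\nu(\sigma)$, we get $\Box H_a\subseteq H_t=H_a$. Lemma 1(b) gives $H_a=W$. ∎

### 6.3 Necessity in B′ and B(3)

Suppose $\sigma\in\Lambda$ fails at a countable world $\gamma$ of a model on an ordinal frame. Restrict that model to $F_{\gamma+1}$. By Löwenheim–Skolem, keeping all worlds, we may take its domain to be countable. By duplicating elements we may take the domain to be $\omega$. Its values form a valuation with $V=\{0,\dots,\gamma+1\}$ and $\nu(\sigma)\le\gamma$.

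Code $V$ injectively by natural numbers. Let $\lhd$ be the induced order on codes, and write $\bar a$ for the numeral of the code of $a\in V$. Let $\mathfrak A$ expand $\mathbb N$ by the characteristic functions of the set of codes and of $\lhd$, and by the value functions $\nu_P$ and $\nu_\psi$ of the letters and subformulas of $\sigma$. We write $y\lhd x$ as an equation.

Apply Lemma 4 to obtain $H(x)$ equivalent to

$$\exists y\,(y\lhd x\wedge\Box H(y)),$$

and put $P^*(\vec x):=H(\nu_P(\vec x))$.

Let $M$ be any rooted model of $\mathsf{NT}(\mathfrak A)$. That the new functions describe a valuation for $\sigma$ is a first-order statement about $\mathfrak A$. By Lemma 3(c), they describe a valuation over the domain of $M$ as well. The sets $H_a=[H(a)]$ satisfy (3), and they are Löbian by Lemma 5. So Lemma 7, the monotonicity of $H_a$, and (M1) give

$$\mathsf{NT}(\mathfrak A)+\Lambda\vdash H(\bar\gamma). \tag{4}$$

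Also, since the root sees itself, (3) gives the following in every such $M$:

$$\text{if }H(a)\text{ is true, then }H(b)\text{ is true for some }b\lhd a. \tag{5}$$

In a standard model of $\mathsf{NT}(\mathfrak A)+\Lambda$, (4) and (5) would produce an infinite descending sequence of ordinals. This proves necessity in B(3).

Next we show, by induction on $\delta$, that any $S\supseteq\mathsf{NT}(\mathfrak A)$ proving $H(\overline{\omega\cdot\delta+j})$, with $j<\omega$ and $\omega\cdot\delta+j\le\gamma$, is $\delta$-refutable. Since $H_{b+1}=\Box H_b$, the theory $S$ proves $H(\overline{\omega\cdot\delta})$. By (5),

$$S\vdash\exists v\,\big(v\lhd\overline{\omega\cdot\delta}\wedge H(v)\big).$$

If $\delta=0$, then $S$ has no rooted model and is trivial. If $\delta>0$, add the instance $v=\bar n$ to $S$. When $n$ does not code an ordinal below $\omega\cdot\delta$, the result is trivial. Otherwise it proves some $H(\overline{\omega\cdot\delta'+j'})$ with $\delta'<\delta$, and so is $\delta'$-refutable. Hence $S$ is $\delta$-refutable.

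If $\sigma\notin\mathsf Q_{\omega\cdot(\alpha+1)}$, then by persistence we may take $\gamma=\omega\cdot\alpha+j$ for some finite $j$. By (4), $\mathsf{NT}(\mathfrak A)+\Lambda$ is $\alpha$-refutable. This proves B′.

### 6.4 Necessity in B(4)

Suppose $\sigma\in\Lambda\setminus\mathsf Q_\omega$. Then $\sigma$ fails in a model on a finite frame $F_k$. Introduce letters $P_j$, for $j<k$, to stand for the extension of $P$ at world $j$. A single consistent classical sentence $\theta$, without identity, says that these letters describe a model on $F_k$ in which $\sigma$ fails.

We use the arithmetized completeness theorem [7, Ch. 13]: there are fixed arithmetical formulas that define a model of $\theta$ in every model of $\mathsf{PA}+\mathrm{Con}(\theta)$. Since $\theta$ has no identity, we may duplicate an element so that the defined model has the whole domain. Write the formulas defining the $P_j$ in $\to$-free form, and put

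$$P^*(\vec x):=\bigvee_{j<k}\big(P_j(\vec x)\wedge\Box^{j+1}\bot\big).$$

Let $M$ be a rooted model of $\mathsf{NT}$ whose ground part satisfies $\mathrm{Con}(\theta)$. By Lemmas 3 and 5, Lemma 7 applies with $V=\{0,\dots,k\}$ and $H_a=\Box^a\emptyset$. No $H_a$ equals $W$, so $\sigma^*$ is untrue in $M$.

Hence the ground part of every rooted model of $\mathsf{NT}+\Lambda$ satisfies "$\theta$ is inconsistent". This is a false sentence of the form $\exists v\,f(v)=0$, and $\mathsf{NT}+\Lambda$ proves it by (M1). ∎

**Example.** The schema $\Box\exists xP(x)\to\exists x\Box P(x)$ belongs to $\mathsf Q_\omega$ by the value clauses. It fails on $F_{\omega\cdot2}$: with $|P(n)|=n$, its antecedent has value $\omega+1$ and its consequent has value $\omega$. So it preserves non-triviality but not $\omega$-consistency; compare [3].

## 7. Proof of Theorem C

### 7.1 Expressing well-foundedness

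In a model on $F_\lambda$, or in a chain model, there is a world $o$ that sees nothing and is seen by every other world. It is $0$ in the first case and the last failure of $\bot$ in the second. Regard $o$ as a classical structure.

Write $\sim$ for classical negation. For a classical formula $\theta$, pass to negation normal form. Obtain $\theta^\flat$ by replacing each positive literal $P$ with $\Box\bot\to P$, and each negative literal ${\sim}P$ with $\neg P$. Then $o$ forces $\theta^\flat$, and

$$\text{for }w\ne o,\qquad w\Vdash\theta^\flat\iff\theta\text{ holds classically at }o. \tag{6}$$

For literals this follows from $[\Box\bot]=\{o\}$ and persistence. The other cases are immediate.

Given a relational sentence $\theta$ with a distinguished binary letter $R$, take a new unary letter $B$ and define the schema

$$A_\theta:=({\sim}\theta)^\flat\ \vee\ \exists x\exists y\,\big(R(x,y)^\flat\wedge(B(y)\to B(x))\big).$$

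Say that $R$ has *height below $\lambda$* if there is a map $h$ into some ordinal $\alpha<\lambda$ such that $R(x,y)$ implies $h(x)<h(y)$.

**Lemma 8.** Let $\lambda$ be a limit. If $A_\theta$ fails at some world of a model on $F_\lambda$, then the structure at $0$ is a model of $\theta$ in which $R$ has height below $\lambda$. Conversely, if $\theta$ has such a model, then $A_\theta\notin\mathsf Q_\lambda$.

*Proof.* Suppose $A_\theta$ fails at $\alpha$. Then $\alpha\ne0$, and $\theta$ holds at $0$ by (6). Whenever $R(x,y)$ holds at $0$, the world $\alpha$ does not force $B(y)\to B(x)$. So $|B(x)|<\min(|B(y)|,\alpha)$. Take $h(x)=\min(|B(x)|,\alpha)$, a map into $\alpha+1$.

Conversely, take a model of $\theta$ with a suitable map $h$ into $\alpha<\lambda$. Put a copy of that model at every world, and set $|B(x)|=h(x)$. If $R(x,y)$, the world $h(x)<\alpha$ forces $B(y)$ but not $B(x)$. So $A_\theta$ fails at $\alpha$. ∎

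In what follows, classical sentences are written relationally: functions are given by their graphs, and $=$ is an ordinary letter required to be a congruence.

### 7.2 Complexity

*Upper bounds.* A schema is in $\mathsf Q_\omega$ iff it is valid on every finite $F_k$. By §6.4, validity on $F_k$ reduces uniformly to classical validity. So $\mathsf Q_\omega$ is $\Pi^0_2$.

A schema $\sigma$ is outside $\mathsf Q_{\omega\cdot2}$ iff it has a valuation over $\omega$ with $\nu(\sigma)<t$ in one of the recursive orders $\omega+k$. This is $\Sigma^1_1$. It is outside $\mathsf Q_{\omega_1}$ iff it has such a valuation in some countable well-order. This is $\Sigma^1_2$.

*Lower bounds.* Let $\mathsf{PA}^-$ be the finitely axiomatized theory of non-negative parts of discretely ordered rings. Its models have $\mathbb N$ as an initial segment, and are standard when $<$ is well-founded. By Lemma 8 it suffices, for each set $I$ in the dual class, to compute sentences $\theta_e$ such that $e\in I$ iff $\theta_e$ has a model with $R$ of height below $\lambda$.

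For $\lambda=\omega$, let $I=\{e:\exists c\,\forall y\,\delta(e,c,y)\}$ with $\delta$ bounded. Let $\theta_e$ assert $\mathsf{PA}^-$ and the existence of a $c$ such that $\forall y\,\delta(e,c,y)$ holds and $R$ includes $<$ on $[0,c]$. Finite height forces $c$ to be standard. The universal statement then holds in $\mathbb N$.

For $\lambda=\omega\cdot2$, let $I=\{e:\exists X\,\delta(e,X)\}$ with $\delta$ arithmetical. Let $\theta_e$ assert $\mathsf{PA}^-$, $\delta(e,X)$ for a new letter $X$, and that $R$ includes $<$. Well-foundedness of $R$ forces the model to be standard.

For $\lambda=\omega_1$, write a $\Sigma^1_2$ set as $I=\{e:\exists X\,({<_{e,X}}\text{ is well-founded})\}$, with $<_{e,X}$ uniformly arithmetical in $X$. Let $\theta_e$ assert $\mathsf{PA}^-$, that $x<y$ implies $R(2x,2y)$, and that $x<_{e,X}y$ implies $R(2x+1,2y+1)$. Well-foundedness of $R$ forces the model to be standard and $<_{e,X}$ to be well-founded.

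In each case, if $e\in I$, then $\mathbb N$ with a witness and the least permitted $R$ is a model of the required height. This proves the three completeness claims.

The inclusions in C(1) follow from §2. They are strict because the complexities differ and $\mathsf G$ is recursively enumerable. ∎

### 7.3 Two incompatible supporting logics

We use two standard facts [8, 10].

First, let $U(e,a,x)$ be a $\Pi^1_1$ relation universal for binary $\Pi^1_1$ relations. By Kleene's normal form, there are a primitive recursive relation $\sqsubset$ and a primitive recursive function $\rho$ such that $U(e,a,x)$ holds iff $\rho(e,a,x)$ lies in the well-founded part $\mathrm{WF}$ of $\sqsubset$. In particular, $\mathrm{WF}$ is $\Pi^1_1$-complete.

Second, the $\Pi^1_1$ subsets of $\omega$ have the *reduction property*, and the $\Sigma^1_1$ subsets do not. A class has this property if any two of its members have disjoint subsets, also in the class, with the same union.

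For each $\Pi^1_1$ relation $S$ there is a recursive $f$ with

$$f(x)\in\mathrm{WF}\iff S(x,f(x)). \tag{7}$$

Indeed, choose $e$ with $U(e,a,x)\iff S(x,\rho(a,a,x))$, and put $f(x)=\rho(e,e,x)$.

Call $E\subseteq\omega^2$ a *comparison* if it satisfies the usual stage-comparison equation

$$E(x,y)\iff\forall x'\sqsubset x\ \exists y'\sqsubset y\ E(x',y'). \tag{8}$$

**Lemma 9.** Every $\Pi^1_1$ comparison is $\Pi^1_1$-complete. Every $\Sigma^1_1$ comparison is $\Sigma^1_1$-complete.

*Proof.* An element outside $\mathrm{WF}$ has a predecessor outside $\mathrm{WF}$. So, by induction on whichever argument lies in $\mathrm{WF}$, equation (8) gives:

$$\text{if exactly one of }x,y\text{ is in }\mathrm{WF},\text{ then }E(x,y)\iff x\in\mathrm{WF}. \tag{9}$$

If $E$ is $\Pi^1_1$, use (7) to get $f(x)\in\mathrm{WF}\iff E(x,f(x))$. By (9), it is impossible that exactly one of $x,f(x)$ is in $\mathrm{WF}$. Hence $x\in\mathrm{WF}\iff E(x,f(x))$.

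If $E$ is $\Sigma^1_1$, use (7) to get $f(y)\notin\mathrm{WF}\iff E(f(y),y)$. Again (9) excludes that exactly one of $f(y),y$ is in $\mathrm{WF}$. Hence $y\notin\mathrm{WF}\iff E(f(y),y)$. ∎

Let $\chi$ be the arithmetical sentence, in a letter $E$, saying that the sets many-one reducible to $E$ have the reduction property. By Lemma 9, $\chi$ holds of every $\Pi^1_1$ comparison and of no $\Sigma^1_1$ comparison.

Let $\theta_0$ be a classical sentence asserting that:

- the successor function is injective, and its range is the set of non-zero elements;
- $+$, $\times$, the characteristic function of $\sqsubset$, and the finitely many functions used to define them satisfy their defining equations;
- $R$ is the graph of successor;
- $E$ satisfies (8).

Put

$$\sigma^-:=A_{\theta_0\wedge{\sim}\chi},\qquad\qquad\sigma^+:=A_{\theta_0\wedge\chi}.$$

**Each schema holds in a standard model.** Suppose an instance of $\sigma^-$ is untrue in $M^-(\mathbb N)$. By Lemmas 6 and 8, for some choice of parameters, the substituted formulas define at world $0$ a model of $\theta_0\wedge{\sim}\chi$ in which successor is well-founded. Modulo its equality, this model is therefore isomorphic to standard arithmetic with a comparison $E'$.

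All relations of the model are $\Pi^1_1$, by Lemma 6. Moreover, $E'(m,n)$ holds iff there are successor chains of lengths $m$ and $n$, starting from zero, whose endpoints are related by $E$. So $E'$ is $\Pi^1_1$ and satisfies $\chi$, a contradiction.

The same argument, with $\Sigma^1_1$ in place of $\Pi^1_1$, shows that $M^+(\mathbb N)$ validates $\sigma^+$. Both models validate $\mathsf G$.

**Together they are $\omega$-inconsistent with $\mathsf{NT}$.** Write $\sqsubset$ and its complement $\not\sqsubset$ as equations. Apply Lemma 4 to

$$\forall x'\big(x'\not\sqsubset x\ \vee\ \exists y'(y'\sqsubset y\wedge X(x',y'))\big)$$

to obtain an atomic formula $\varepsilon(x,y)$. Let $C(v)$ be the classical formula saying that $\varepsilon$ satisfies (8) at the pair coded by $v$. Let $J(v):=T(g(v))$, where the primitive recursive function $g$ sends $n$ to the code of $\Box^n\bot$. Put

$$\psi(v):=({\sim}C(v))^\flat\ \vee\ \big(J(sv)\to J(v)\big).$$

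Consider any chain model of $\mathsf{NT}+\sigma^-+\sigma^+$.

For standard $n$, Lemma 4 shows that $C(\bar n)$ holds at $o$. So the first disjunct of $\psi(\bar n)$ is untrue by (6). The second is untrue because $\Box^{n+1}\emptyset\not\subseteq\Box^n\emptyset$, by Lemma 1(b). Thus no $\psi(\bar n)$ is true.

On the other hand, $\exists v\,\psi(v)$ is true. This follows from (6) if some $C(d)$ fails at $o$. Otherwise, since the ground part satisfies $\mathsf{PA}$, the sentence $\theta_0$ holds at $o$ when its arithmetical letters are read as the corresponding equations and $E$ is read as $\varepsilon$. So one of $\theta_0\wedge\chi$ and $\theta_0\wedge{\sim}\chi$ holds at $o$.

Take the corresponding instance of $\sigma^+$ or $\sigma^-$, with $J$ substituted for $B$. Its first disjunct is untrue, so its second is true. Hence $J(sd)\to J(d)$ is true for some $d$, and so is $\psi(d)$.

By Theorem A(1), the theory $\mathsf{NT}+\sigma^-+\sigma^+$ proves $\exists v\,\psi(v)$ in $\mathsf G$, and becomes trivial on adding any $\psi(\bar n)$. This proves C(2). ∎

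## 8. Sublogics of intuitionistic logic

Löb is not classically valid, whereas Middleton's question concerns approximations to intuitionistic conditional proof. Restricting to intuitionistically valid schemata loses nothing.

For any schema $\sigma$, the schema $\sigma\vee\neg\Box\bot$ is intuitionistically valid. By Lemmas 1(b) and 5, $\neg\Box\bot$ is untrue in every rooted model of $\mathsf{NT}$. So $\sigma$ and $\sigma\vee\neg\Box\bot$ yield the same extension of $\mathsf{NT}$. In particular, there is no greatest supporting logic between $\mathsf{TJK}^{d+}$ and constant-domain intuitionistic logic either.

Theorem B applies unchanged. The constant-domain intuitionistic axioms that can be added to $\mathsf{TJK}^{d+}$ while keeping naive truth $\omega$-consistent over every ground structure are exactly those valid on $F_{\omega\cdot2}$, and they can all be added at once.
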